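# Collapsed positively curved 5-manifolds and the index of the center

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed $5$-manifold with $0<\delta\le \sec_M\le 1$ and volume less than $\epsilon(\delta)$, and suppose that the center of $\pi_1(M)$ has index at least $w$, a universal constant. We prove that $M$ is diffeomorphic to a spherical space form if and only if this index is odd. The even case occurs: a single positively curved metric on $S^2\times S^3$ is invariant under free actions of arbitrarily large generalized quaternion groups. This sharpens one theorem of Fang and Rong and corrects another. With no pinching or symmetry assumption, we prove that the fundamental group of a closed positively curved $5$-manifold has a cyclic subgroup of universally bounded index.

## 0. Introduction

Can the fundamental group force a positively curved $5$-manifold $M$ to be a spherical space form? Write $\operatorname{ind}(M)$ for the index of the center of $\pi_1(M)$. Call a finite group a *spherical $n$-space group* if it acts freely and orthogonally on $S^n$. Fang and Rong [FR, Theorems B and D] state that a closed $\delta$-pinched $5$-manifold is homeomorphic to a spherical space form in each of the following cases:

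(0.1) $\operatorname{ind}(M)\ge w(\delta)$.

(0.2) $\operatorname{vol}(M)<\epsilon(\delta)$, $\operatorname{ind}(M)\ge w$, and $\pi_1(M)$ has odd order or is a spherical $5$-space group.

They ask when such an $M$ is diffeomorphic to a space form. For quarter pinching this was settled by Brendle and Schoen [BS].

Recently, following work of Brendle and Hung [BH], positive curvature was constructed on $S^2\times S^3$ by Guo, Fang and Lu [GFL], and on many circle bundles over $S^2\times S^2$ by Ottenburger [Ot]. These examples have cyclic fundamental groups, and the collapsing sequences in [Ot] are not uniformly pinched.

Our first result gives the exact condition, with a smooth conclusion.

**Theorem A.** *There are a universal constant $w$ and, for each $\delta>0$, positive constants $\epsilon(\delta),w(\delta)$ with the following property. Let $M$ be a closed $5$-manifold with $\delta\le\sec_M\le1$. Assume either that $\operatorname{ind}(M)\ge w(\delta)$, or that $\operatorname{vol}(M)<\epsilon(\delta)$ and $\operatorname{ind}(M)\ge w$.*

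*If $\operatorname{ind}(M)$ is odd, then $M$ is diffeomorphic to a spherical space form. If it is even, then the universal cover $\tilde M$ is not a homotopy sphere.*

The groups in (0.2) have odd index, so Theorem A contains that case. The next result shows that parity cannot be ignored. Let $Q_{4n}\subset SU(2)$ be the generalized quaternion group of order $4n$.

**Theorem B.**

(B1) *There is $\delta_0>0$ such that, for every $n\ge2$ prime to $3$, there is a $\delta_0$-pinched manifold $M_n=(S^2\times S^3)/Q_{4n}$ with $\operatorname{ind}(M_n)=2n$ and $\operatorname{vol}(M_n)=\mathrm{const}/n$.*

(B2) *Every spherical $3$-space group is the fundamental group of a positively curved manifold covered by $S^2\times S^3$.*

Thus the last hypothesis in (0.2) cannot be deleted, and **case (0.1) is false as stated**. The proof in [FR, §2] takes the class of a principal circle orbit to be central. This can fail when a deck transformation reverses the circle, as happens in $M_n$.

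At the level of fundamental groups we can dispense with pinching.

**Theorem C.** *There is a universal constant $C$ with the following property. If a closed $5$-manifold with $\sec\ge0$ has finite fundamental group, then that group has a normal cyclic subgroup of index at most $C$.*

For $\sec>0$ this is the five-dimensional case of Rong's almost cyclicity conjecture. Rong proved versions of it assuming pinching [Ro1], torus symmetry [Ro3], or a lower bound on $\operatorname{vol}(\tilde M)$ [Ro4].

Theorems A and B come from two results on symmetry. A *$\pi_1$-invariant $T^k$-action* on $M$ is an effective action on $\tilde M$ normalized by the deck group.

**Theorem D.** *There is a universal constant $w\geq 2$ with the following property. Let $M$ be a closed positively curved $5$-manifold with a $\pi_1$-invariant isometric $T^k$-action without fixed points, $k\ge1$. If $\operatorname{ind}(M)\ge w$, the following are equivalent.*

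(D1) *$M$ is diffeomorphic to a spherical space form.*

(D2) *$\operatorname{ind}(M)$ is odd.*

(D3) *No element of $\pi_1(M)$ of order greater than $2$ is conjugate to its inverse.*

(D4) *$\tilde M$ is a homotopy sphere.*

For an integer $b\ge2$, let $P_b$ be the quotient of $S^3\times S^3\subset\mathbb C^2\times\mathbb C^2$ by $(x,y)\sim(xz^b,yz^{-1})$, $z\in S^1$. The group $U(2)$ acts diagonally on $P_b$.

**Theorem E.** *Let $H$ be a proper closed subgroup of $SU(2)$, and let $\mathbb Z_m$ be a finite group of scalars in $U(2)$. Then $P_b$ has an $H\cdot\mathbb Z_m$-invariant metric of positive sectional curvature.*

We now indicate the proofs and their sources.

Theorem C rests on a finite analogue of the fact that $T^2$ cannot act freely on a closed simply connected $5$-manifold. The principle that large finite tori behave like tori is familiar from [Ha].

In Theorem D, the extent estimate and the comparison of orbit spaces with linear models follow [FR]. A cohomological congruence replaces their case analysis, and we show that the smoothing obstruction vanishes.

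In Theorem E, the second order gain from a perturbation that varies along short fibers is due to [GFL]. The criterion in Proposition 5.3, interpolation by Hessians, and the two-moment correction in Lemma 6.1 appear in [Ot]; we include proofs. The new point is to make the perturbation invariant under $H$, which may contain a circle (Lemma 6.2). This is what produces uniform pinching.

**Remark 0.3.** We do not determine the best $w$ or classify the manifolds of even index. We also leave open whether the odd case of Theorem A holds with no pinching or collapsing hypothesis.

Part I (§§1–2) proves Theorems A and B from Theorems D and E, and proves Theorem C independently. Part II (§§3–6) proves Theorems D and E.

# Part I. Proofs of Theorems A–C

## 1. Proof of Theorems A and B by Assuming Theorems D and E

### a. Collapse

**Theorem 1.1** ([CFG], [Ro1]; see [FR, Theorems 1.1 and 1.2]). *A closed $\delta$-pinched $5$-manifold of volume less than a constant $\epsilon(\delta)$ has a positively curved metric with a $\pi_1$-invariant isometric $T^k$-action, all of whose orbits have positive dimension.*

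*Proof of Theorem A.* By volume comparison, $\operatorname{vol}(M)\le\operatorname{vol}(S^5_\delta)/\operatorname{ind}(M)$, where $S^5_\delta$ has constant curvature $\delta$. For large $w(\delta)$, the first hypothesis therefore implies the second. Now apply Theorems 1.1 and D. ∎

### b. The examples

*Proof of Theorem B.* Projection to the line through $y$ makes $P_b$ the sphere bundle of a sum of two equal line bundles over $S^2$. This sum has $w_2=0$, so $P_b\cong S^2\times S^3$.

If $\gamma\in U(2)$ fixes $[x,y]$, then $x,y$ are eigenvectors whose eigenvalues satisfy $\lambda_x\lambda_y^b=1$.

For $b=2$ and $\gamma\in SU(2)$, this forces $\gamma^3=1$. So $Q_{4n}$ acts freely on $P_2$ when $3\nmid n$. All these groups lie in the normalizer $H$ of one circle in $SU(2)$. Theorem E gives a single metric invariant under all of them, which proves (B1).

Every spherical $3$-space group $\Gamma$ embeds in $U(2)$ so that it acts freely on $S^3$ [Wo]. If $|\Gamma|$ divides $b$, the relation above gives $\lambda_x=1$, hence $\gamma=1$. Also $\Gamma\subset H\cdot\mathbb Z_m$ for some finite $H$ and some $m$. Theorem E gives (B2). ∎

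## 2. Proof of Theorem C

### a. Free actions of $\mathbb Z_q\times\mathbb Z_q$

**Proposition 2.1.** *Let $q$ be a power of a prime $p$. Suppose that $G=\mathbb Z_q\times\mathbb Z_q$ acts freely on a closed simply connected $5$-manifold $\tilde N$. Then $q\le3b+5$, where $b=\dim H_2(\tilde N;\mathbb F_p)$.*

*Proof.* Put $N=\tilde N/G$, which is $\mathbb F_p$-orientable. Put $m=3b+4$, and suppose $q\ge m+2$. Write $\mathbb F_pG=\mathbb F_p[u,v]/(u^q,v^q)$, and consider the coefficient modules
$$L_{i,j}=\mathbb F_p[u,v]/(u^i,v^j),\qquad 1\le i,j\le q.$$

For $i<q$, the norm element $u^{q-1}$ of $\mathbb Z_q$ kills $\mathbb F_p[u]/(u^i)$. With coefficients in this module, each $H^s(\mathbb Z_q)$ is therefore one-dimensional. Moreover $H^0$, $H^2$ and $H_1$ are naturally the socle, spanned by $u^{i-1}$. The Künneth formula gives:

(2.1.1) $\dim H^s(G;L_{i,j})=s+1$ for $i,j<q$.

(2.1.2) The socle inclusion $L_{1,1}\to L_{m+1,m+1}$ is nonzero on $H^2(G;\cdot)$.

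(2.1.3) The projection $L_{m+1,m+1}\to L_{m,m}$ is zero on $H_1(G;\cdot)$.

All composition factors of the $G$-module $H^*(\tilde N;\mathbb F_p)$ are trivial. By (2.1.1) and the spectral sequence of the covering, for $i,j<q$ we have
$$\dim H^2(N;L_{i,j})\le 3+b,\qquad \dim H^3(N;L_{i,j})\le4+2b+b=m.$$
Multiplication of the coefficients by $u$ or $v$ is nilpotent. Hence $u^m$ and $v^m$ kill these two groups.

Let $\partial_u$ be the connecting map of
$$0\to L_{m,j}\xrightarrow{\ u\ }L_{m+1,j}\to L_{1,j}\to0,$$
and let $\iota_u:L_{1,j}\to L_{m+1,j}$ be multiplication by $u^m$. If $\partial_uz=0$, then $z$ lifts to a class $\tilde z$, and $\iota_uz=u^m\tilde z$. Thus, in degrees $2$ and $3$ and for $j<q$,
$$\partial_uz=0\quad\Longrightarrow\quad\iota_uz=0.\tag{2.1.4}$$
The same holds for the analogous maps $\partial_v,\iota_v$.

Take any $x\in H^2(N;L_{1,1})$. The class $\partial_u\partial_vx\in H^4(N;L_{m,m})$ is the projection of the class obtained with $m+1$ in place of $m$. The latter is defined because $m+2\le q$. Poincaré duality identifies $H^4(N;L)$ with $H_1(N;L)=H_1(G;L)$, naturally in $L$. So $\partial_u\partial_vx=0$ by (2.1.3).

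By (2.1.4), $\partial_v\iota_ux=\iota_u\partial_vx=0$. A second application gives $\iota_v\iota_ux=0$. But $H^2(G;L)\to H^2(N;L)$ is injective for every $L$, since $\tilde N$ is simply connected. This contradicts (2.1.2). ∎

### b. Passing to a cyclic subgroup

**Lemma 2.2.** *Let $q>1$ be a power of $p$. Let $S$ be a finite $p$-group that does not contain $\mathbb Z_q\times\mathbb Z_q$ and whose abelian subgroups have rank at most $d$. Then $S$ has a cyclic subgroup of index bounded in terms of $q$ and $d$.*

*Proof.* Let $B$ be a maximal normal abelian subgroup; it is its own centralizer. The group $A=B^q$ of $q$-th powers is cyclic and normal, and $[B:A]\le q^d$. An automorphism $\alpha$ of $B$ fixing $A$ pointwise is determined by the homomorphism $x\mapsto\alpha(x)x^{-1}$ into the $q$-torsion of $B$. Hence $[C_S(A):A]\le q^{d+d^2}$.

The group $\operatorname{Aut}(A)$ is abelian, and its Sylow $p$-subgroup has rank at most two. So it suffices to show that every $g\in S$ acts on $A$ with order less than $q^2$.

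Suppose that $g$ does not. At most $i$ automorphisms of $A$ fix a given subgroup of index $i$ pointwise. Therefore $|A|\ge q^2$ and $C_A(g)\subset A^{q^2}$. Choose a power $h$ of $g^p$ having order $q$ modulo $A$. It acts on $A$ by an exponent $r$ with $r^q\equiv1\pmod{|A|}$. Here $r\equiv1\pmod p$, and $r\equiv1\pmod4$ if $p=2$. It follows that $q(r-1)\equiv0\pmod{|A|}$, so $h$ centralizes $A^q$.

Since $h^q\in C_A(g)$, we have $h^q=c^q$ for some $c\in A^q$. Then $hc^{-1}$ and the subgroup of order $q$ in $A^q$ generate $\mathbb Z_q\times\mathbb Z_q$, a contradiction. ∎

*Proof of Theorem C.* The Betti numbers of a closed nonnegatively curved $5$-manifold, over any field, are at most a universal constant $\beta$ [Gr]. Its fundamental group has a nilpotent subgroup of universally bounded index [KPT]. Write this subgroup as the product of its Sylow subgroups $S_p$.

The Betti number bound, applied to covers, shows that abelian subgroups of $S_p$ have rank at most $\beta$. By Proposition 2.1, $S_p$ contains no $\mathbb Z_q\times\mathbb Z_q$ with $q>3\beta+5$. Thus $S_p$ is cyclic for $p>3\beta+5$, and Lemma 2.2 applies to the remaining primes. The product of the resulting cyclic groups is cyclic of bounded index. So is its normal core. ∎

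# Part II. Proofs of Theorems D and E

## 3. Preparations

In §§3–4, $M$ is a closed positively curved $5$-manifold and $\Gamma=\pi_1(M)$. By Synge's theorem, $\Gamma$ preserves the orientation of $\tilde M$.

### a. Results from the literature

Besides Smith theory and Borel's formula [Br], we use the following.

(3.1) The inclusion of a closed connected totally geodesic $N^3\subset\tilde M$ is $2$-connected [Wi]. Hence $N$ and $\tilde M$ are both homotopy spheres. Any two such submanifolds meet, by Frankel's theorem.

(3.2) If $T^k$ acts effectively and isometrically on $\tilde M$, then $k\le3$ [GS]. If $k\ge2$, then $\tilde M$ is a sphere [Ro2].

(3.3) There is $n_0$ such that, in a $3$-dimensional lens space of curvature one with fundamental group of order at least $n_0$, the ten distances between any five points sum to less than $10\pi/3$ ([Ya]; [FR, Corollary 9.5]).

(3.4) Let a finite group act locally linearly on $\mathbb CP^2$, with every nontrivial element having only isolated fixed points. Then the action is topologically conjugate to that of a subgroup of $PU(3)$. This is Wilczyński's theorem [Wc], in the form stated in [FR, Theorem 1.5].

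(3.5) A smooth action of a finite group on a closed simply connected $3$-manifold is smoothly conjugate to an orthogonal action on $S^3$ (Perelman; [DL]).

(3.6) A homeomorphism $f:N\to N'$ of smooth manifolds without boundary, of dimension $5$ or $6$, is isotopic to a diffeomorphism exactly when a class $\operatorname{ks}(f)\in H^3(N;\mathbb Z_2)$ vanishes. This class is natural for open subsets, coverings and products with $\mathbb R$ [KS].

### b. Two lemmas

**Lemma 3.7.** *Let $A=\langle a\rangle\subset\Gamma$ and $\gamma a\gamma^{-1}=a^r$. If $A$ and $\gamma$ act trivially on $H^*(\tilde M;\mathbb Z)$, then*
$$(r^2-1)(r^3-1)\equiv0\pmod{|A|}.$$
*If $\tilde M$ is a homotopy sphere, then $r^3\equiv1\pmod{|A|}$.*

*Proof.* Let $x$ generate $H^2(A;\mathbb Z)$. Then $\gamma^*$ multiplies the generator $x^2$ of $H^4(A;\mathbb Z)$ by $r^2$. By duality it acts on $H^4(\tilde M/A)\cong H_1(\tilde M/A)$ by $r^{-1}$. So $(r^3-1)x^2$ lies in the kernel $J$ of $H^4(A)\to H^4(\tilde M/A)$.

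In the spectral sequence of the covering, $E_2^{1,2}=\operatorname{Hom}(A,H^2(\tilde M))=0$. Hence $J$ is the image of the transgression from a subgroup of $H^3(\tilde M)$. Thus $\gamma^*$ fixes $J$ pointwise, and $J=0$ for a sphere. ∎

Abelian groups acting freely on a sphere are cyclic. Since $r^2\equiv r^3\equiv1$ implies $r\equiv1$, we obtain:

(3.8) If $\tilde M$ is a homotopy sphere and $\Gamma$ has an abelian subgroup of index at most two, then $\Gamma$ is cyclic.

**Lemma 3.9.** *Let $W\to Y$ be a principal $T^k$-bundle over a compact simply connected manifold. Let $G,G'$ be groups of homeomorphisms of $W$ containing $T^k$ as a normal subgroup. Suppose that $G/T^k$ and $G'/T^k$ act effectively on $Y$ as the same finite group $F$, and induce the same action on $T^k$. Then a gauge transformation conjugates $G$ to $G'$. It can be chosen smooth if the data are smooth.*

*Proof.* For $f\in F$, choose lifts $g\in G$ and $g'\in G'$. The gauge transformations $g'g^{-1}$ define a $1$-cocycle of $F$ in
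$$\operatorname{Map}(Y,T^k)/T^k=\operatorname{Map}(Y,\mathbb R^k)/\mathbb R^k.$$
This is a real vector space, so the cocycle is a coboundary. A cobounding element gives the conjugation. ∎

## 4. Proof of Theorem D

### a. The universal cover

**Proposition 4.1.** *Suppose that $M$ has a $\pi_1$-invariant isometric circle action without fixed points and satisfies* (D3). *If $\tilde M$ is not a homotopy sphere, then $\operatorname{ind}(M)$ is bounded by a universal constant.*

*Proof.* Let $T$ be the circle. By (3.1), the fixed set of each nontrivial element of $T\Gamma$ is a finite union of circles. In particular, $T$ has finitely many exceptional orbits.

Remove invariant tubes about these orbits to obtain $W$, and put $Y=W/T$. Both are simply connected, and
$$H_2(\tilde M)=\pi_2(W)\hookrightarrow\pi_2(Y)\cong H^2(Y,\partial Y).$$
The last group is torsion free because $H_1(Y,\partial Y)$ is free. Thus $H_2(\tilde M)=\mathbb Z^b$ with $b\ge1$. Put $X=\tilde M/T$. The rational Gysin sequence gives $H^2(\tilde M;\mathbb Q)=H^2(X;\mathbb Q)/\mathbb Qe$, where the Euler class $e$ is nonzero. So $\chi(X)=b+3$.

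The elements of $\Gamma$ that commute with $T$ and act trivially on $H^*(\tilde M)$ form a normal subgroup. It has bounded index, by [Gr] and Minkowski's bound for finite subgroups of $GL_b(\mathbb Z)$. By Theorem C it contains a cyclic group $A=\langle a\rangle$, normal in $\Gamma$, with $[\Gamma:A]\le C_1$ for a universal $C_1$.

Conjugation acts on $T$ by $\pm1$, so (D3) implies that $\Gamma\cap T$ is central. Therefore $|A/(A\cap T)|\ge\operatorname{ind}(M)/C_1$, and we may assume that this order exceeds $n_0$.

The abelian group $TA$ has finitely many isotropy groups, all finite. Hence the fixed set $E$ of $a$ in $X$ is finite. As $a$ acts trivially on $H^*(X;\mathbb Q)$, the Lefschetz formula gives $|E|=b+3$.

At a point over $E$, the isotropy group of $TA$ maps onto $A/(A\cap T)$ and acts freely on the normal $3$-sphere. So (3.3) applies to the corresponding space of directions of the positively curved Alexandrov space $\tilde M/TA$. Six points of $E$ would span twenty triangles with total angle at least $20\pi$. By (3.3) the total is less than $6\cdot10\pi/3$. Hence $|E|$ is $4$ or $5$.

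The group $\Gamma$ permutes $E$. Each stabilizer acts freely on a circle, so it is cyclic, and it contains $A$. Thus conjugation $r:\Gamma\to(\mathbb Z/|A|)^*$ is trivial on each stabilizer. The order of $r(\Gamma)$ divides every orbit length, and so divides $|E|$. All congruences below are modulo $|A|$.

*Case $|E|=4$.* Let $r=r(\gamma)$, so $r^4\equiv1$. Then $\gamma^2$ inverts $a^{r^2-1}$, and (D3) gives $2(r^2-1)\equiv0$. Now $\gamma$ inverts $a^{2(r-1)}$, so $4(r-1)\equiv0$. Thus $a^4$ is central.

*Case $|E|=5$.* The image is generated by $r=r(\gamma)$, where $\gamma$ has $5$-power order and $r^5\equiv1$. Since $GL_2(\mathbb Z)$ has no $5$-torsion, Lemma 3.7 applies. Both $r^2-1$ and $r^3-1$ divide $r^6-1\equiv r-1$, so $(r-1)^2\equiv0$. Hence $0\equiv r^5-1\equiv5(r-1)$, and $a^5$ is central.

In both cases $\operatorname{ind}(M)\le5C_1$. ∎

### b. Smooth linearization

**Proposition 4.2.** *Suppose that $\tilde M$ is a homotopy sphere, $\Gamma$ is not cyclic, and $M$ has a $\pi_1$-invariant isometric $T^k$-action with $k\ge1$. Then $M$ is diffeomorphic to a spherical space form.*

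*Proof.* We repeatedly use the following fact.

(4.2.1) $\Gamma$ preserves no union of one or two disjoint circles, and no closed connected totally geodesic $3$-manifold.

The first assertion follows from (3.8). If the second failed, then by (3.1) $\Gamma$ would have cohomological periods $4$ and $6$. It would then have period $2$ and be cyclic.

**Case 1: $\Gamma$ normalizes a circle $T\subset T^k$.**

By Smith theory and (4.2.1), no subgroup of prime order in $T$ has a fixed point. Thus $T$ acts freely, and $X=\tilde M/T$ is a smooth manifold homeomorphic to $\mathbb CP^2$ [Fr]. An element of $\Gamma$ inverting $T$ would reverse the orientation of $X$, which is impossible. So $T$ is central in $G=T\Gamma$. Put $F=G/T$.

Suppose that $\gamma\in\Gamma\setminus T$ has a fixed component of positive dimension in $X$. On its preimage $N$, $\gamma$ acts as an element $t\in T$ of finite order, which is constant by continuity. So $N$ is a $3$-dimensional fixed component of $g=t^{-1}\gamma$.

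For any $\eta\in\Gamma$, the manifolds $N$ and $\eta N$ meet. Thus $g$ and $\eta g\eta^{-1}$ lie in a common isotropy group of $G$. That group is cyclic, because it embeds in $F$ as the image of the $\Gamma$-stabilizer of a circle. The two elements therefore generate the same subgroup, and $\eta N=N$. This contradicts (4.2.1).

Every nontrivial element of $F$ consequently has exactly three fixed points in $X$. A smooth involution of $X$ cannot have an odd number of fixed points [CF], so $|F|$ is odd.

By (3.4), a homeomorphism $\bar f:X\to\mathbb CP^2$ conjugates $F$ into $PU(3)$. After reversing $T$ if necessary, it lifts to a map of circle bundles $\tilde M\to S^5$. By Lemma 3.9 we may choose the lift to conjugate $G$ into $U(3)$. It descends to a homeomorphism $f$ from $M$ to a spherical space form.

Since $H^3(X;\mathbb Z_2)=0$, the map $\bar f\times\mathrm{id}_{\mathbb R}$ is isotopic to a diffeomorphism. Lift this isotopy to the circle bundle $\tilde M/(\Gamma\cap T)\times\mathbb R$. A bundle isomorphism covering a diffeomorphism is isotopic to a smooth one. So $\operatorname{ks}(f)$ vanishes on the cover $\tilde M/(\Gamma\cap T)$. This cover has odd degree $|F|$, so $\operatorname{ks}(f)=0$ by transfer.

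**Case 2: $\Gamma$ normalizes no circle in $T=T^k$.**

*The singular set.* By (4.2.1), $T$ has no fixed point. Borel's formula reads $6=\sum(\dim\tilde M^{T'}+1)$, summed over the subtori $T'$ of corank one that have fixed points. By (4.2.1) there are exactly three such subtori $T_i$. Their fixed sets are circles $C_i$, permuted transitively by $\Gamma$.

Let $\Gamma_1$ be the kernel of this permutation action. If the image were $S_3$, the cyclic stabilizers would generate $\Gamma$, so $\Gamma_1$ would be central. The preimage of $A_3$ would then be abelian, contrary to (3.8). Thus $\Gamma/\Gamma_1=\mathbb Z_3$.

The cyclic group $\Gamma_1$ rotates each $C_i$, so it acts trivially on each $T/T_i$. The group $T_1\cap T_2\cap T_3$ is $\Gamma$-invariant and has dimension at most one, so it is finite. Hence $\Gamma_1$ centralizes $T$. An automorphism of $T^3$ of order dividing three fixes a circle, so $k=2$.

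Suppose that $\mathbb Z_p\subset T$ fixes a point off the $C_i$. Its fixed set is then a connected $3$-manifold, and some different $\Gamma$-translate meets it. So the subgroup $\mathbb Z_p^2\subset T$ has a nonempty fixed set of dimension less than three. This set is a mod $p$ homology sphere. Its Euler characteristic is zero, since $T$ acts on it without fixed points. It is therefore a $\Gamma$-invariant circle, contrary to (4.2.1).

Thus $T$ acts freely off the $C_i$. The isotropy group of $C_i$ acts freely on the normal sphere, so it equals $T_i$ and acts by the Hopf action.

*Comparison with a linear model.* Remove small invariant tubes about the $C_i$ to obtain $W$. Put $Y=W/T$, $G=T\Gamma$ and $F=G/T$. The group $F$ preserves the orientation of $Y$. It acts effectively, since a gauge transformation of finite order is constant. It acts orthogonally on the three boundary spheres, which we cap with balls centered at points $x_i$. By (3.5) we obtain $S^3$ with $F\subset SO(4)$.

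If $\Gamma_1$ has nontrivial image in $F$, that image fixes a great circle containing the $x_i$, and $F$ rotates this circle through $\mathbb Z_3$. Otherwise $F=\mathbb Z_3$, and an equivariant isotopy moves the free orbit $\{x_i\}$ onto a great circle rotated by $F$. In either case we may assume
$$F\subset\mathbb Z_3\times S^1\subset U(1)\times U(1),\qquad x_j=(\varpi^j,0),\quad \varpi=e^{2\pi i/3}.$$

Let $T'\subset SU(3)$ be the diagonal torus. Let $N'\subset U(3)$ be generated by the diagonal matrices and a cyclic permutation. The map
$$z\mapsto\big(|z_1|^2+\varpi|z_2|^2+\varpi^2|z_3|^2,\ z_1z_2z_3\big),$$
followed by normalization, identifies $S^5/T'$ with $S^3$, smoothly off the coordinate circles. It identifies $N'/T'$ with $\mathbb Z_3\times S^1$, and sends tubes about the circles to invariant balls about the $x_j$. Let $W'$ be the complement of these tubes. We obtain an $F$-equivariant diffeomorphism $Y\to W'/T'$.

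Both $W$ and $W'$ are $2$-connected. The boundary maps therefore identify $\pi_1(T)$ and $\pi_1(T')$ equivariantly with $\pi_2(Y)$. Under the resulting identification $T=T'$, the two principal bundles are isomorphic. Lemma 3.9 gives a diffeomorphism $f:W\to W'$ conjugating $G$ into $N'$.

*Extension over the tubes.* Let $\partial_1$ be the boundary of the tube about $C_1$. The circle $T_1$ is determined by the kernel of $\pi_1(T)\to\pi_1(\partial_1)$, so it is the same on both sides. The tube projections give two $T$-maps $\pi,\pi'f:\partial_1\to T/T_1$. Their ratio lifts to a real function $\varphi$ on $\partial_1/T=S^2$.

For $\gamma\in\Gamma_1$, the function $\varphi\circ\gamma-\varphi$ is constant. It vanishes because $\gamma$ has finite order. So a $T\Gamma_1$-equivariant gauge transformation supported in a collar arranges $\pi'f=\pi$. Transport it by $G$ to the other collars. Now $f$ extends radially to an equivariant homeomorphism $\tilde M\to S^5$.

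The induced homeomorphism from $M$ to a space form is a diffeomorphism on $W/\Gamma$. Its obstruction therefore comes from
$$H^3(M,W/\Gamma;\mathbb Z_2)\cong H_2(S^1\times D^4;\mathbb Z_2)=0.$$
Apply (3.6). ∎

*Proof of Theorem D.* A non-cyclic spherical $5$-space group has generators $A,B$ with $A^m=1$ and $BAB^{-1}=A^r$, where $m$ divides $r^2+r+1$ [Wo]. Then $B^3$ is central, so the index of the center divides the odd number $3m$. Thus (D1) implies (D2).

An inner automorphism inverting an element of order greater than two has even order, so (D2) implies (D3). For large $w$, Proposition 4.1 and (3.2) show that (D3) implies (D4). Proposition 4.2 shows that (D4) implies (D1). ∎

## 5. A Criterion for Positive Curvature on $P_b$

### a. The background metrics

Regard $S^3=SU(2)$ as the unit quaternions, with complex scalars acting on the right, and let $\mathbb R^3=\operatorname{Im}\mathbb H$. The map
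$$[x,y]\mapsto(p,q)=(xi\bar x,\,yi\bar y)$$
makes $P=P_b$ a circle bundle over $B=S^2\times S^2$. The principal action is $[x,y]z=[xz,y]$; let $V$ be its generator.

Let $g_1,g_2$ and $\omega_1,\omega_2$ be the unit round metrics and area forms of the two factors. The connection
$$\omega=\langle\bar x\,dx,i\rangle+b\langle\bar y\,dy,i\rangle$$
has curvature $\pm\frac12(\omega_1+b\omega_2)$, which is parallel and nondegenerate.

Put $\bar g_\ell=g_1+g_2+\ell^2\omega^2$. For $v\in\mathbb R^3$, let $W_v$ generate the left action of $e^{tv/2}$. Define the Cheeger deformation $g_\ell$ by
$$g_\ell^{-1}=\bar g_\ell^{-1}+\sum_{v=i,j,k}W_v\otimes W_v.$$
It is invariant under $U(2)$ and $V$. Since $g_\ell^{-1}-\ell^{-2}V\otimes V$ does not depend on $\ell$, completing the square gives
$$g_\ell=g_B+\phi^2\omega'^2,\qquad\phi=\ell(1+\ell^2\nu)^{-1/2}.$$
Here the metric $g_B$ on $B$, the connection $\omega'$ and the function $\nu\ge0$ on $B$ are independent of $\ell$. A vector is *horizontal* if it lies in $\ker\omega'$. A covariant tensor is *horizontal* if it vanishes when one argument is $V$.

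For a unit vector $n\perp p,q$, we call the immersed torus
$$(s,t)\mapsto[e^{sn/2}x,\ e^{tn/2}y]$$
a *flat*. It is $\omega$-horizontal and covers the product of two copies of the equator $n^\perp$. Let $Z$ be the set of tangent planes of flats.

**Lemma 5.1.** *Each flat is horizontal and totally geodesic for $g_\ell$. Its induced cometric is $\partial_s^2+\partial_t^2+(\partial_s+\partial_t)^2$.*

*Proof.* The quaternions $\bar x\bar nx$ and $\bar y\bar ny$ anticommute with $i$. So
$$[x',y']\mapsto[nx'\bar x\bar nx,\ ny'\bar y\bar ny]$$
is well defined and reverses $V$ and $\omega$. It covers reflection in $n^\perp$ on both factors and normalizes $SU(2)$, so it is an isometry of $g_\ell$. It fixes the flat pointwise, and its $(-1)$-eigenspace there has dimension three. This proves the first assertion. Along the flat, $W_n=\partial_s+\partial_t$, and $W_v$ is normal for $v\perp n$. This gives the second. ∎

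Every tangent plane of $P$ has a basis $X,\ \cos\theta\,Y+\sin\theta\,e_5$, where $X,Y$ are horizontal and orthonormal and $e_5=V/\phi$. Let $r$ be the distance from $X\wedge Y$ to $Z$, in a fixed metric on the bundle of horizontal planes. Put
$$d^2=r^2\cos^2\theta+\ell^2\sin^2\theta.$$
Constants $c,C>0$ are independent of small $\ell$, while $C_\ell$ may depend on $\ell$.

**Lemma 5.2.** *For small $\ell$, we have $\sec_{g_\ell}\ge cd^2$.*

*Proof.* For a covector $\xi$, define $J\xi\in\mathbb R^3$ by $\langle J\xi,v\rangle=\xi(W_v)$. Identify covectors on $B$ with vectors using $g_1+g_2$, so that $J(\xi_1,\xi_2)=p\times\xi_1+q\times\xi_2$. For covectors on $B$ put
$$E(\xi,\eta)=\omega_1(\xi,\eta)^2+\omega_2(\xi,\eta)^2+|J\xi\times J\eta|^2.$$

The equations $\omega_1=\omega_2=0$ cut out, transversally, the planes spanned by unit vectors $(\xi_1,0),(0,\xi_2)$. On such a plane $E=|n_1\times n_2|^2$, where $n_1=p\times\xi_1$ and $n_2=q\times\xi_2$. Rotating $(q,\xi_2)$ through an angle $O(\sqrt E)$ makes $n_2=\pm n_1$. Hence $\sqrt E$ is at least a constant times the distance to its zero set.

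That zero set consists of the covector planes fixed by the reflections in Lemma 5.1. Their $g_B$-duals are the projections of the planes in $Z$. With $\flat$ taken in $g_B$, it follows that $E(X^\flat,Y^\flat)\ge cr^2$.

The $g_\ell$-duals of our basis are $\xi=X^\flat$ and $\eta=\cos\theta\,Y^\flat+\rho\,\omega'$, where $\rho=\phi\sin\theta$. Write $\eta=\eta_0+\rho\,\omega$. The metric $g_\ell$ is a quotient of the product of $\bar g_\ell$ with the $3$-sphere of radius two. Apply O'Neill's formulas to this submersion and to the connection metric $\bar g_\ell$, using $\nabla d\omega=0$. The curvature of the plane is at least
$$\omega_1(\xi,\eta_0)^2+\omega_2(\xi,\eta_0)^2-\tfrac34\ell^2\,d\omega(\xi,\eta_0)^2+\tfrac14\rho^2|\iota_\xi d\omega|^2+\tfrac14|J\xi\times J\eta|^2.$$

For small $\ell$, half of the first two terms absorbs the third. The fourth is at least $c\rho^2$. Both $\eta_0$ and $\eta$ differ from $\cos\theta\,Y^\flat$ by $O(\rho)$. So the expression is at least $c\big(\cos^2\theta\,E(X^\flat,Y^\flat)+\rho^2\big)$. ∎

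### b. The perturbation

Write $\dot h=\mathcal L_Vh$. On a flat, determinants and Hessians are taken in the coordinates $(s,t)$. A symmetric tensor on a flat is *Codazzi* if its derivative is totally symmetric. The linearized curvature operator is
$$LK=\partial_s\partial_tK_{st}-\tfrac12\partial_t^2K_{ss}-\tfrac12\partial_s^2K_{tt}.$$
It vanishes on Codazzi tensors. Both $L$ and $\det$ are unchanged by unimodular linear changes of coordinates.

**Proposition 5.3** (compare [GFL], [Ot]). *Let $h,K$ be horizontal symmetric $2$-tensors on $P$. Suppose that on every flat $h$ is Codazzi and*
$$LK-\tfrac14\det\dot h>0.$$
*Then $g_\ell+\epsilon h+\epsilon^2\ell^{-2}K$ has positive curvature if first $\ell$, and then $\epsilon>0$, is chosen small enough.*

*Proof.* Evaluate the curvature numerator on the basis above, and expand it as $f_0+\epsilon f_1+\epsilon^2f_2+O_\ell(\epsilon^3)$.

Let $e_1,\dots,e_4$ be the horizontal lift of a local orthonormal frame of $g_B$. Latin indices run from $1$ to $4$, and Greek indices from $1$ to $5$. The orders in $\ell$ below hold together with derivatives in fixed coordinates. Connection coefficients with only Latin indices are independent of $\ell$, and the others are $O(\ell)$.

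The first variations of the connection and the curvature tensor are
$$S_{\alpha\beta\gamma}=\tfrac12(\nabla_\alpha h_{\beta\gamma}+\nabla_\beta h_{\alpha\gamma}-\nabla_\gamma h_{\alpha\beta}),$$
$$R'_{\alpha\beta\gamma\delta}=\nabla_\alpha S_{\beta\gamma\delta}-\nabla_\beta S_{\alpha\gamma\delta}+h(R(e_\alpha,e_\beta)e_\gamma,e_\delta).$$
All components of $S$ are $O(\ell^{-1})$, and
$$S_{ijk}=O(1),\qquad S_{ij5}=-\frac{\dot h_{ij}}{2\ell}+O(\ell),\qquad S_{i55}=S_{5i5}=0.$$
Consequently
$$R'_{ijkl}=O(1),\qquad R'_{ijk5}=-\frac{\nabla_i\dot h_{jk}-\nabla_j\dot h_{ik}}{2\ell}+O(\ell).$$

On $Z$, the Gauss equation and $Lh=0$ give $R'(X,Y,Y,X)=0$. Hence $|R'(X,Y,Y,X)|\le Cr$ everywhere. The flow of $V$ permutes the flats, so $\dot h$ is also Codazzi on them. Hence $|R'(Y,X,X,e_5)|\le C\ell+C_\ell r$. Expanding in $\theta$ and using $|\sin\theta|\le d/\ell$, we obtain
$$|f_1|\le Cd+C_\ell d^2.\tag{5.3.1}$$

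In the perturbed metric, the second fundamental form of a flat is $\epsilon S^\perp+O_\ell(\epsilon^2)$. Since $|\partial_s\wedge\partial_t|^2=1/3$, the Gauss equation gives
$$f_2=3\ell^{-2}\big(LK-\tfrac14\det\dot h\big)+O(1)\qquad\text{where }d=0.$$

Take $c,C$ from Lemma 5.2 and (5.3.1). Fix $\ell$ so small that $f_2>C^2/(2c)+1$ where $d=0$, and hence on a neighborhood of that set. On this neighborhood, once $\epsilon C_\ell\le c/2$, the numerator is at least
$$\frac c2\Big(d-\frac{\epsilon C}{c}\Big)^2+\epsilon^2-O_\ell(\epsilon^3).$$
This is positive for small $\epsilon$. Outside the neighborhood, $f_0$ has a positive lower bound. ∎

## 6. Completion of the Proof of Theorem E

### a. The second order correction

Let $\Delta_\pm=\{p=\pm q\}\subset P$, and let
$$U=\{(n,[x,y])\in S^2\times P:\ n\perp p,q,\ \ \langle n,q\times p\rangle\ge0\}.$$
This is a compact manifold with boundary, and it maps onto $Z$. The angle $\tau\in[0,\pi]$ from $q$ to $p$ about $n$ is smooth on $U$. The boundary components $\partial_+U=\{\tau=0\}$ and $\partial_-U=\{\tau=\pi\}$ lie over $\Delta_\pm$. The interior of $U$ is identified with $P\setminus(\Delta_+\cup\Delta_-)$.

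The flats foliate $U$ by cylinders $0\le s-t\le\pi$, with coordinates $u=t$ and $\tau=s-t$. The flow of $\partial_u=\partial_s+\partial_t$ is periodic. Denote the average over it by $\langle\cdot\rangle$.

A tensor along the cylinders that is supported in the interior of $U$ defines a smooth horizontal tensor on $P$: extend it by zero on the orthogonal complement. This extension commutes with $U(2)$ and the principal circle.

The *moments* of a function $G$ on a cylinder are the two numbers $\int_0^\pi\langle G\rangle\mu\,d\tau$, for $\mu=\tau$ and $\mu=\pi-\tau$.

**Lemma 6.1** (compare [Ot]). *If $G\in C^\infty(U)$ has positive moments on every cylinder, there is a horizontal symmetric tensor $K$ on $P$ with $LK+G>0$ on $U$.*

*Proof.* The smooth tensor $-\lambda|p\times q|^2g_2$ restricts to $-\lambda\sin^2\tau\,du^2$. Its image under $L$ is $\lambda\cos2\tau$, whose moments vanish. Taking $\lambda$ large, we may assume $G>0$ near $\partial U$.

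Choose $\epsilon>0$ and a cutoff $0\le\chi(\tau)\le1$ compactly supported in $(0,\pi)$, such that $G>0$ wherever $\chi<1$ and $\chi\cdot(G-\epsilon)$ has positive moments. These moments range over a compact subset of the open quadrant. They therefore equal the moments of $c_0\beta_0+c_1\beta_1$. Here $\beta_0,\beta_1\ge0$ are fixed bump functions in $(0,\pi)$, close enough to the two ends, and $c_0,c_1>0$ are smooth and constant on cylinders.

The function $D=c_0\beta_0+c_1\beta_1-\chi\cdot(G-\epsilon)$ has interior support and zero moments. Moreover,
$$G+D\ge(1-\chi)G+\epsilon\chi>0.$$
Solve
$$-\tfrac12\partial_\tau^2K_{uu}=\langle D\rangle,\qquad-\tfrac12\partial_u^2K_{\tau\tau}=D-\langle D\rangle,$$
with $K_{uu}=0$ near $\tau=0$ and $\langle K_{\tau\tau}\rangle=0$. Since the moments vanish, $K_{uu}=0$ near $\tau=\pi$ as well. With $K_{u\tau}=0$, the tensor $K$ has interior support and $LK=D$. ∎

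### b. Invariant boundary data

Put $\kappa=2m$. Call a complex function or tensor *admissible* if it is $H$-invariant and the principal action of $z\in S^1$ multiplies it by $\bar z^{2\kappa}$. A scalar $z\in U(2)$ acts on $P$ as the principal rotation by $z^{1+b}$. So admissible objects are $H\cdot\mathbb Z_m$-invariant.

**Lemma 6.2.** *There are smooth admissible functions $F$ on $U$ and $A_\pm$ on $\Delta_\pm$ such that $F$ is nowhere zero, $F$ is constant on cylinders, and $\langle A_\pm\rangle=F$ on $\partial_\pm U$.*

*Proof.* Since $\dim H\le1$, there is an even real $H$-invariant polynomial $\psi$ that is nonconstant on $S^2$. Its critical set has measure zero, so $e^{i\lambda\psi}\to0$ weakly in $L^2(S^2)$ as $\lambda\to\infty$. Its projection to the spherical harmonics of degree less than $\kappa(b+1)$ thus tends uniformly to zero.

Fix a large $\lambda$, remove this projection, and truncate the uniformly convergent harmonic expansion at a high degree. We obtain a nowhere zero finite sum
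$$\Phi=\sum_l\Phi_l$$
of $H$-invariant harmonics of even degrees $l\ge\kappa(b+1)$.

For $(n,[x,y])\in U$, write $\bar xnx=\zeta_1j$ and $\bar yny=\zeta_2j$, with $\zeta_1,\zeta_2\in S^1$. Replacing $x$ by $xz$ multiplies $\zeta_1$ by $\bar z^2$, and likewise for $y$ and $\zeta_2$. Therefore
$$F=\Phi(n)(\zeta_1\zeta_2^b)^\kappa$$
is well defined, admissible, nowhere zero and constant on cylinders.

The maps $x\mapsto[x,x]$ and $x\mapsto[x,xj]$ identify $\Delta_\pm$ with $S^3/\mathbb Z_{b\pm1}$. On $\partial_\pm U$ we then have $F=\Phi(n)\zeta_1^{a}$, where $a=\kappa(1\pm b)$. The $u$-flow there is $x\mapsto e^{un/2}x$.

For each degree $l$ in the sum, $l\ge|a|$ and $l-a$ is even. So the associated Legendre function of degree $l$ and order $a$ does not vanish at $0$. Hence there is a harmonic $\Psi_l$ of degree $l$ with
$$\Psi_l(\bar zvz)=\bar z^{2a}\Psi_l(v),\qquad\Psi_l(\zeta j)=\zeta^a\qquad(z,\zeta\in S^1).$$
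Using normalized area on $S^2$, set
$$A_\pm(x)=\sum_l(2l+1)\int_{S^2}\Phi_l(v)\,\Psi_l(\bar xvx)\,dv.$$
This function is $H$-invariant and satisfies $A_\pm(xz)=\bar z^{2a}A_\pm(x)$. The map $x\mapsto xz$ corresponds to the principal rotation of $\Delta_\pm$ by $z^{1\pm b}$. So $A_\pm$ descends to an admissible function on $\Delta_\pm$.

The average of $\Phi_l$ over rotations about $n$ is $\Phi_l(n)P_l(\langle n,\cdot\rangle)$, where $P_l$ is the Legendre polynomial. Since $(2l+1)P_l$ is the reproducing kernel in degree $l$,
$$\langle A_\pm\rangle=\sum_l\Phi_l(n)\Psi_l(\bar xnx)=\Phi(n)\zeta_1^a=F.\qquad∎$$

### c. The first order tensor

*Proof of Theorem E.* On $\partial_\pm U$, solve
$$\partial_u^2\alpha_\pm=A_\pm-F,\qquad\langle\alpha_\pm\rangle=0.$$
Let $r_1^\pm,r_2^\pm:U\to\partial_\pm U$ be the retractions along the cylinders that keep $s$, respectively $t$, fixed. Near $\Delta_\pm$ they cover smooth retractions in $P$. Indeed, they are $\omega$-parallel transport along the short geodesic moving $q$ to $\pm p$, respectively $p$ to $\pm q$.

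Choose cutoffs $\chi_\pm(\tau)$ equal to $1$ near $\partial_\pm U$ and to $0$ near the other end. Choose also a nonzero $\chi_0(\tau)\ge0$ compactly supported in $(0,\pi)$. For $j=1,2$, put $f_j=\sum_\pm\chi_\pm\,(\alpha_\pm\circ r_j^\pm)$. Then $\langle f_j\rangle=0$, and $f_1=f_2$ on $\partial U$.

The tensors
$$\Theta_1=F\,ds^2+\operatorname{Hess}f_1,\qquad \Theta_2=F\,dt^2+\operatorname{Hess}f_2,\qquad \Theta_3=F\chi_0\,d\tau^2$$
are Codazzi on the cylinders. Near $\partial_\pm U$, for $j=1,2$, the tensor $\Theta_j$ is the restriction of the smooth tensor $(A_\pm\circ r_j^\pm)g_j$ on $P$. A partition of unity in $\tau$ therefore extends all three to smooth admissible horizontal tensors on $P$.

For small $\sigma>0$, define
$$\Theta=\operatorname{Re}(\Theta_1-\Theta_2)+\operatorname{Im}(\sigma\Theta_1-\sigma^{-1}\Theta_3),\qquad h=-\frac{\dot\Theta}{4\kappa^2}.$$
Then $h$ is $H\cdot\mathbb Z_m$-invariant and Codazzi on every flat, and $\dot h=\Theta$.

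Write $F=F_1+iF_2$. On a cylinder $\Theta=Q+\operatorname{Hess}\varphi$, where
$$Q=(F_1+\sigma F_2)\,ds^2-F_1\,dt^2-\sigma^{-1}F_2\chi_0\,(ds-dt)^2,$$
$$\varphi=\operatorname{Re}(f_1-f_2)+\sigma\operatorname{Im}f_1.$$
The tensor $Q$ is independent of $u$, and $\langle\varphi\rangle=0$. So the cross terms in $\det\Theta$ have average zero. Computing $\det Q$ and integrating by parts in $u$, we find
$$\langle-\det\Theta\rangle=F_1^2+\chi_0F_2^2+\sigma F_1F_2+\tfrac12\partial_\tau^2\langle\varphi_u^2\rangle.$$

For affine $\mu$, the last term contributes
$$\Big[\mu\langle\varphi_u\varphi_{u\tau}\rangle-\tfrac12\mu'\langle\varphi_u^2\rangle\Big]_0^\pi$$
to the moment. This is $O(\sigma)$, because $f_1=f_2$ on $\partial U$. The moments of $-\det\dot h$ are thus
$$F_1^2\int_0^\pi\mu\,d\tau+F_2^2\int_0^\pi\chi_0\mu\,d\tau+O(\sigma).$$
Since $|F|$ has a positive lower bound, they are positive for small $\sigma$.

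Lemma 6.1 now gives $K$ with $LK-\frac14\det\dot h>0$. The function $\det\dot h$ is invariant and $L$ is equivariant. So the inequality persists when $K$ is averaged over the compact group $H\cdot\mathbb Z_m$. Proposition 5.3 gives the required invariant metric. ∎
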